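\documentclass[oneside,leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\ga{\mathfrak{a}}\def\gb{\mathfrak{b}}\def\gg{\mathfrak{g}}
\def\gj{\mathfrak{j}}\def\gk{\mathfrak{k}}\def\gl{\mathfrak{l}}
\def\gm{\mathfrak{m}}\def\gp{\mathfrak{p}}\def\gq{\mathfrak{q}}
\def\gs{\mathfrak{s}}\def\gt{\mathfrak{t}}\def\gu{\mathfrak{u}}
\def\gz{\mathfrak{z}}
\def\gso{\mathfrak{so}}\def\gsu{\mathfrak{su}}\def\gsp{\mathfrak{sp}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\cO{\mathcal{O}}
\def\Ad{{\rm Ad}}\def\ad{{\rm ad}\,}\def\rank{{\rm rank}\,}
\def\tM{\widetilde{M}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Homogeneity for Quotients of Isotropy--Split Manifolds:\\
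a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider riemannian coverings $\tM \to \Gamma\backslash\tM$, where
$\tM = G/K_1$ is one of J.~A.~Wolf's isotropy--split normal homogeneous spaces.
Wolf's main theorem on these spaces says, under any one of three additional
hypotheses, that $\Gamma\backslash\tM$ is homogeneous if and only if every
element of $\Gamma$ has constant displacement. As stated this is false: some
of the recent examples of Yan and Zhang satisfy all three hypotheses. We give a
short proof of a sharp corrected version. The only obstruction is an element of
$\Gamma$ that acts as a hyperplane reflection on an ideal $\gso(N)$ of $\gg$,
where $K_1$ is neither trivial nor transitive on $S^{N-1}$. None of the three
hypotheses is needed, $G$ need not be simple, and one argument covers all
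components of the isometry group.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{sec1}

Let $S \to \Gamma\backslash S$ be a riemannian covering with $S$ simply
connected and homogeneous. The quotient is homogeneous exactly when the
centralizer of $\Gamma$ in the isometry group $I(S)$ is transitive, and in that
case each $\gamma \in \Gamma$ moves all points the same distance \cite{W1962}.
Wolf's {\em Homogeneity Conjecture} is that, conversely, constant displacement
implies homogeneity. In \cite{W2018} he took up this question for the
{\em isotropy--split} manifolds $\tM = G/K_1$, which fiber over $M = G/K$.
The part of his definition that we use is
\begin{equation}\label{setup}
\begin{aligned}
&G \text{ is compact, connected and simply connected;}\\
&K = K_1K_2, \text{ for commuting closed connected subgroups } K_i \ne \{1\}
  \text{ with } \gk_1 \perp \gk_2;\\
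&\text{the centralizers of } \gk_1 \text{ and } \gk_2 \text{ in } \gg
  \text{ are } \gz(\gk_1) + \gk_2 \text{ and } \gz(\gk_2) + \gk_1;\\
&\tM \text{ has the normal metric given by minus the Killing form.}
\end{aligned}
\end{equation}
Here $\gz$ denotes the center. A simple factor of $G$ contained in $K_1$ acts
trivially, and we discard it. Thus $\gk_1$ contains no nonzero ideal of $\gg$,
and $\gg$ is an algebra of Killing vector fields on $\tM$.
\medskip

The main theorem \cite[Theorem 8.1]{W2018} asserts the conjecture for $\tM$ if
$\rank K = \rank G$, or if $M$ is symmetric, or if $\Gamma$ lies in the identity
component $I^0(\tM)$. {\em It cannot be proved as stated, because it is false.}
Yan and Zhang \cite{YZ} found counterexamples to the conjecture on real Stiefel
manifolds, and the one on $SO(5)/SO(3)$ satisfies all three hypotheses. We
will prove that isometries of the following kind are the only obstruction.

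\begin{definition}\label{exceptional}
An isometry $\gamma$ of $\tM$ is {\em exceptional} if $\gg$ has a
$\gamma$--invariant ideal $\ga \cong \gso(N)$, $N \geqq 4$, such that
(i) $\gamma$ acts on $\ga$ as conjugation by a hyperplane reflection of $\R^N$,
and (ii) the action of $K_1$ on $S^{N-1}$, through the projection $\gg \to \ga$,
is neither trivial nor transitive.
\end{definition}

Our main result is Theorem \ref{main}: {\em for every $\tM$ as in
{\rm (\ref{setup})}, the quotient $\Gamma\backslash\tM$ is homogeneous if and
only if all elements of $\Gamma$ have constant displacement and none is
exceptional.} So Wolf's conclusion is recovered in every case where it is true.
\medskip

Write $o = 1K_1$ and $\gm = \gk_1^\perp = T_o\tM$. If an isometry $g$
normalizes $\gg$, we write $g\zeta$ for $\Ad(g)\zeta$ and $\gg^g$ for the fixed
subalgebra. In a euclidean space, $R_e$ is the reflection in $e^\perp$ and
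$a\wedge b$ is the map $w \mapsto \langle a,w\rangle b - \langle b,w\rangle a$.
We will use the following familiar fact three times.

\begin{lemma}\label{ideal}
If $\gb$ is a subalgebra of $\gg$, then the subalgebra generated by $\gb^\perp$
is an ideal of $\gg$, and the complementary ideal lies in $\gb$. In particular
$\gm$ generates $\gg$.
\end{lemma}

\begin{proof} Both $\gb$ and $\gb^\perp$ normalize that subalgebra. \end{proof}

In Section \ref{sec2} we verify the counterexample. In Section \ref{sec3} we
show that isometries normalize $G$. We never need to enumerate the components
of $I(\tM)$.
\medskip

Section \ref{sec4} is the core of the proof. We replace an isometry of constant
displacement by a conjugate in general position and examine one minimizing
geodesic. Either the centralizer is transitive, or a calculation in one
$3$--dimensional subalgebra constructs the ideal of Definition
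\ref{exceptional}. In Section \ref{sec5} we pass from single isometries to
groups.
\medskip

In Section \ref{sec6} we show that exceptional isometries do obstruct
homogeneity. For simple $G$ we also find the spaces on which they occur, when
$K$ has maximal rank or is a symmetric subgroup. Section \ref{sec7} collects
the results and compares them with earlier work.

\section{An Exceptional Isometry of a Stiefel Manifold}\label{sec2}

This example is \cite[Corollary 4.1]{YZ}. Let $N = p+q$ with $p, q \geqq 2$ and
$q$ even. Let $\tM = SO(N)/SO(p)$, the manifold of orthonormal $q$--frames in
$\R^N$. It is isotropy--split, with $\gk_1 = \gso(p)$ and $\gk_2 = \gso(q)$.
Fix a unit vector $e$ and let $\gamma$ apply $-R_e$ to each vector of a frame.
This is an exceptional involution.

\begin{lemma}\label{stiefel}
The isometry $\gamma$ has constant nonzero displacement.
\end{lemma}

\begin{proof}
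The displacement at a frame $F$ is the least distance $d(1,k)$ for
$k \in SO(N)$ with $kF = \gamma F$. Up to a constant factor, $d(1,k)^2$ is the
sum of the squares of the rotation angles of $k$. Let $P$ be the span of $F$.
Any such $k$ is $-1$ on $P \cap e^\perp$, which has dimension at least $q-1$.
The multiplicity of $-1$ is even, so at least $q/2$ angles are equal to $\pi$.
Now choose $E \supset P + \R e$ of dimension $q+1$, and let $k$ be $-R_e$ on $E$
and $1$ on $E^\perp$. Then $kF = \gamma F$, exactly $q/2$ angles are equal to
$\pi$, and the others vanish.
\end{proof}

By Lemma \ref{obstruct} below, $\{1,\gamma\}\backslash\tM$ is not homogeneous.
Yet $\rank K = \rank G$, the base $M$ is an oriented Grassmann manifold, and
for odd $p$ we have $\gamma \in SO(N) \subset I^0(\tM)$. The step that fails in
the proof of \cite[Proposition 5.4]{W2018} is the removal of the
$K_1$--component of $\gamma$ by conjugation.

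\section{The Isometry Group of $\tM$}\label{sec3}

For orthonormal $x, y \in \gm$ the sectional curvature of a normal metric is
\begin{equation}\label{curv}
\sec(x,y) = \tfrac14\|[x,y]_\gm\|^2 + \|[x,y]_{\gk_1}\|^2.
\end{equation}
Hence the tangent spaces $\gm_j \subset \gm$ of distinct de Rham factors
commute. By Lemma \ref{ideal} the subalgebras they generate are complementary
ideals of $\gg$. Both $\gk_1 = \gm^\perp$ and
$\gk_2 = \{\zeta \in \gm \mid [\zeta,\gk_1] = 0\}$ split along these ideals.
So each de Rham factor either is a group manifold with bi--invariant metric (its
part of $\gk_1$ is zero) or again satisfies (\ref{setup}). If $G$ is simple
there is only one factor.
\medskip

{\em From here through Section {\rm \ref{sec6}} we assume that $\tM$ is
irreducible.} Then
\begin{equation}\label{nondeg}
\text{no nonzero ideal of } \gg \text{ is orthogonal to } \gk_1,
\text{ and none is orthogonal to } \gk_2.
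\end{equation}
For an ideal orthogonal to $\gk_1$ would split off a riemannian factor, and an
ideal orthogonal to $\gk_2$ would lie in the derived algebra of
$\gz(\gk_2)+\gk_1$, hence in $\gk_1$.
\medskip

The right translations $r(k): gK_1 \mapsto gk^{-1}K_1$, $k \in K_2$, are
isometries that commute with $G$. Where \cite{W2018} quotes Reggiani
\cite{R2010}, we quote the underlying theorem of Olmos and Reggiani
\cite[Theorem 1.1]{OR}. {\em Let $S$ be a compact simply connected irreducible
naturally reductive space, not a round sphere. Then $I^0(S)$ preserves the
canonical connection. So does $I(S)$, unless $S$ is isometric to a simple Lie
group with bi--invariant metric.}

\begin{proposition}\label{normal}
Every isometry of $\tM$ normalizes $\gg$, and the Lie algebra of $I(\tM)$ is
$\gg \oplus dr(\gk_2)$.
\end{proposition}

\begin{proof}
As $\gm$ generates $\gg$, the group $G$ acts as the transvection group of the
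canonical connection. So an isometry that preserves this connection normalizes
$\gg$. We must exclude the two special cases.

Take a unit vector $\eta \in \gk_2$, a Cartan subalgebra containing it, and a
root that does not vanish on $\eta$. Let $x,y$ be an orthonormal basis of the
corresponding real root plane. That plane lies in $[\eta,\gg] \subset \gm$, and
(\ref{curv}) gives
$$
\sec(\eta,x) = \tfrac14\langle \eta,[x,y]\rangle^2
\leqq \tfrac14\|[x,y]\|^2 \leqq \sec(x,y).
$$
Constant curvature would force $[x,y] \in \R\eta$. Every root would then be
parallel or orthogonal to $\eta$, and $\eta,x,y$ would span an ideal contained
in $\gm$, contrary to (\ref{nondeg}). So $\tM$ is not a round sphere, and $\gg$
is an ideal in the Lie algebra of $I(\tM)$. The complementary ideal consists of
$G$--invariant vector fields, so it is $dr(\gk_2) \ne 0$. A proper ideal in the
isometry algebra of a simple group manifold has dimension at most that of the
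manifold. Since $\dim\gg > \dim\tM$, that case is excluded too.
\end{proof}

\section{Isometries of Constant Displacement: A Single Isometry}\label{sec4}

In this section $\gamma$ is an isometry of constant displacement $\delta$, and
we identify $G$ with its image in $I(\tM)$. Let
$C = \{g\gamma g^{-1} \mid g \in G\}$. Every element of $C$ moves $o$ the
distance $\delta$. Let $H$ be the stabilizer of $o$ in the closed group
generated by $G$ and $\gamma$. It is compact, $H/K_1$ is abelian, and $H$ acts
on $C$ by conjugation.
\medskip

Choose $c \in C$ on a principal $H$--orbit. In other words, its stabilizer
$H_c$ has least dimension and, subject to that, fewest components. By the slice
theorem,
\begin{equation}\label{slice}
H_c \text{ acts trivially on } T_cC/T_c(H\cdot c).
\end{equation}
A minimizing geodesic from $o$ to $c(o)$ has the form $\exp(t\xi)o$,
$0 \leqq t \leqq 1$. Thus
$$
c = \exp(\xi)h \quad\text{with}\quad \xi \in \gm,\ \ \|\xi\| = \delta,\ \ h \in H.
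$$
Put $\gl = \gg^c$, $\gp = \gl^\perp$ and $\gq = (\gg^h)^\perp$. The centralizer
of $c$ in $G$ is transitive on $\tM$ exactly when $\gg = \gl + \gk_1$, that is,
when $\gp\cap\gm = 0$.

\begin{lemma}\label{geodesic}
With this notation:
\begin{itemize}
\item[{\rm (1)}] $h\xi = \xi$, so $h$ commutes with $c$.
\item[{\rm (2)}] $\xi$ belongs to an ideal $\gj$ of $\gg^h$ that is contained
in $\gm$.
\item[{\rm (3)}] $\gp\cap\gm = \gp\cap\gg^h \subset \gj$.
\item[{\rm (4)}] On each eigenspace of $h$ in $\gq_\C$, the eigenvalues of
$-i\,\ad\xi$ lie in an interval of length $2\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\|\xi'\| = \|\xi''\| = \delta$ and $0<t<1$. We claim that
\begin{equation}\label{unbroken}
\exp((1-t)\xi')\exp(t\xi'')\,h \in C \quad\text{implies}\quad
\xi' = \xi'' \in \gm.
\end{equation}
Indeed, $\exp((1-t)\xi')\exp(t\xi'')$ is the end point of a broken geodesic in
$G$ that starts at $1$ and has length $\delta$. Its projection to $\tM$ joins
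two points at distance $\delta$. So it is minimizing, hence unbroken, and it is
horizontal.
\smallskip

(1) Apply (\ref{unbroken}) to
$\exp(-\xi/2)\,c\,\exp(\xi/2) = \exp(\xi/2)\exp(h\xi/2)\,h$.
\smallskip

(2) If $z \in G$ commutes with $h$ then $zcz^{-1} = \exp(z\xi)h$, so
$z\xi \in \gm$. Let $\gj$ be the span of these $z\xi$.
\smallskip

(3) On $\gg^h$ we have $c = \exp(\ad\xi)$, so
$\gp\cap\gg^h = (c-1)\gg^h \subset \gj \subset \gm$. Conversely $h \in H_c$ by
(1), so by (\ref{slice}) the map $h-1$ sends $T_cC = \gg/\gl$ into
$T_c(H\cdot c)$. It sends the latter into
$T_c(K_1\cdot c) = (\gl+\gk_1)/\gl$, because $H/K_1$ is abelian. Thus
$\gq = (h-1)^2\gg \subset \gl + \gk_1$, which says $\gp\cap\gm \subset \gg^h$.
\smallskip

(4) If $0<t<1$ and $z \in G$ commutes with $\exp(t\xi)h$, then
$zcz^{-1} = \exp((1-t)z\xi)\exp(t\xi)h$, so $z\xi = \xi$. Hence every fixed
vector of $\exp(t\xi)h$ in $\gg_\C$ commutes with $\xi$. Now let $v \ne 0$
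satisfy $hv = e^{i\theta}v$ with $0<\theta<2\pi$, and $[\xi,v] = i\mu v$. If
$\theta+\mu \notin [0,2\pi]$ then $\mu \ne 0$ and $v$ is fixed by some
$\exp(t\xi)h$ with $0<t<1$, a contradiction. So
$-\theta \leqq \mu \leqq 2\pi-\theta$.
\end{proof}

Suppose now that $\gp\cap\gm \ne 0$. Choose a Cartan subalgebra $\gt$ of
$\gg^h$ that contains $\xi$, and call a root $\alpha$ of $\gg^h$ {\em active} if
$e^{\alpha(\xi)} \ne 1$. The active root spaces span $(\gp\cap\gg^h)_\C$, which
is nonzero by Lemma \ref{geodesic}(3). Fix an active root $\alpha$. The
corresponding $3$--dimensional subalgebra $\gs$ lies in $\gj \subset \gm$. It
has a basis $x, y \in \gp$ and $Y \in \gt \subset \gl$ with
$$
[x,y] = Y,\qquad [Y,x] = y,\qquad [y,Y] = x.
$$
In forming wedge products we scale the inner product so that $x$ and $y$ are
unit vectors.

\begin{lemma}\label{strings}
We have $cx = -x$ and $\ad Y|_\gp = x\wedge y$. The $\gs$--module $\gg$ is a
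sum of trivial and adjoint representations.
\end{lemma}

\begin{proof}
Let $X$ and $\overline X$ be root vectors for $\pm\alpha$, and put
$\lambda = e^{\alpha(\xi)} \ne 1$. Decompose each eigenspace of $h$ in $\gq_\C$
into irreducible $(\gs+\gt)$--modules. Each of these has a basis of weight
vectors $v_0,\dots,v_k$ with $v_{j+1} = [X,v_j]$, which we call a string. The
$v_j$ are eigenvectors of $c$, and each step multiplies the eigenvalue by
$\lambda$.
\smallskip

Let $k \geqq 1$ and $v = v_j \in \gp_\C$. We claim that neither $[X,v]$ nor
$[\overline X,v]$ belongs to $\gp_\C$. By Lemma \ref{geodesic}(3),
$\gp\cap\gm\cap\gq = 0$. Since $h$ preserves $\gl$ and $\gk_1$, this gives
$\gq = (\gl\cap\gq) + (\gk_1\cap\gq)$. So there is $l \in (\gl\cap\gq)_\C$ with
$w = v + l \in (\gk_1)_\C$. Note that $[\gs_\C,w] \subset (\gm\cap\gq)_\C$, and
that $[X,l]$ lies in the $\lambda$--eigenspace of $c$. If $[X,v] \in \gp_\C$ it
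follows that $[X,w] \in (\gp\cap\gm\cap\gq)_\C = 0$. In the hermitian inner
product
$$
\|[X,w]\|^2 - \|[\overline X,w]\|^2
= \langle\, [[X,\overline X],w],\, w\rangle = 0,
$$
because $\gm \perp \gk_1$. So $\gs$ centralizes $w$. As $c$ normalizes $\gs$,
it follows that $\gs$ centralizes $cw - w$, a nonzero multiple of $v$. This
contradicts $k \geqq 1$. The same argument applies to $\overline X$, and the
claim is proved.
\smallskip

Thus if $k \geqq 1$, both ends of the string are fixed by $c$, and fixed and
non--fixed vectors alternate. Hence $k \geqq 2$ and $\lambda = -1$. Then
$|\alpha(\xi)| \geqq \pi$, and Lemma \ref{geodesic}(4) forces $k = 2$. So $c$
has eigenvalues $1,-1,1$ on every nontrivial string. In particular $Y$
centralizes $\gp\cap\gq$, and $\exp(2\pi Y)$ acts trivially on $\gq$.
\smallskip

Let $\gg' \subset \gg^h$ be the ideal complementary to the one generated by
$\gq$ (Lemma \ref{ideal}). Then $[\gj,\gg']$ lies in $\gj\cap\gg'$. That is an
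ideal of $\gg$ contained in $\gm$, so it is zero by (\ref{nondeg}). Thus $\gs$
centralizes $\gg'$, and so it cannot centralize $\gq$. Nontrivial strings
therefore exist, and $cx = -x$.
\smallskip

It also follows that $\exp(2\pi Y)$ acts trivially on all of $\gg$. So the
Cartan integer $2\langle\beta,\alpha\rangle/\langle\alpha,\alpha\rangle$ is even
for every root $\beta$ of $\gg^h$, hence is $0$ or $\pm2$. This proves the
statement about $\gs$--modules. If $\beta \ne \pm\alpha$ is also active, the
same holds with $\alpha$ and $\beta$ exchanged. The product of the two Cartan
integers is less than $4$, so $\beta \perp \alpha$. Hence $Y$ centralizes the
orthocomplement of $\R x + \R y$ in $\gp$.
\end{proof}

\begin{proposition}\label{single}
If $\gamma$ has constant displacement, then either its centralizer in $G$ is
transitive on $\tM$ or $\gamma$ is exceptional.
\end{proposition}

\begin{proof}
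Both alternatives are invariant under conjugation by $G$. So we may assume
$\gamma = c$ and $\gp\cap\gm \ne 0$. As $c$ normalizes $\gs$ we have
$\gp = U \oplus U'$, where $U = \gp\cap[\gs,\gg]$ and $[\gs,U'] = 0$. We claim
that
\begin{equation}\label{relations}
cx = -x,\qquad [x,U'] = 0,\qquad\text{and}\qquad
[x,u] \in \gl \text{ acts on } \gp \text{ as } x\wedge u \ \text{ for } u \in U.
\end{equation}
By Lemma \ref{strings} we need only check the last statement, and only for
$u \perp x,y$. Such a $u$ lies in a sum of adjoint representations in
$\gs^\perp$, and $[Y,u] = 0$. So $u = \phi(Y)$ for some $\gs$--module map
$\phi: \gs \to \gs^\perp$. Put $B = \phi(x)$. Then $[B,x] = 0$ and $[B,y] = u$.
Also $B = -[Y,\phi(y)]$ lies in $[Y,\gg] \subset \gl + \R x + \R y$ and is
orthogonal to $\gs$, so $B \in \gl$. Therefore $[x,u] = [B,[x,y]] = [B,Y]$
belongs to $\gl$, and it acts on $\gp$ as
$$
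[\ad B,\, x\wedge y] = [B,x]\wedge y + x\wedge[B,y] = x\wedge u.
$$

The operators $x\wedge u$ generate $\gso(U)$. So every rotation of $U$,
extended by the identity on $U'$, is induced by an element of $G$ that commutes
with $c$. Consequently (\ref{relations}) holds with any vector of $U$ in place
of $x$.
\smallskip

Now $\ga = U + [U,U]$ is a subalgebra that commutes with $U'$. It is an ideal
in the subalgebra generated by $\gp$. By Lemma \ref{ideal} and semisimplicity it
is an ideal of $\gg$. An element of $[U,U]$ that commutes with $U$ is
orthogonal to $[U,U]$, hence zero. Adjoin a unit vector $e$ orthogonal to $U$.
By (\ref{relations}), the maps $u \mapsto e\wedge u$ on $U$ and
$Z \mapsto \ad Z|_U$ on $[U,U]$ define an isomorphism
$\ga \cong \gso(\R e\oplus U) = \gso(N)$. It carries $c$ to conjugation by
$R_e$.
\smallskip

By (\ref{nondeg}), $\ga \not\subset \gm$. So $K_1$ acts nontrivially on
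$S^{N-1}$, and $\ga \ne \gs$, whence $N \geqq 4$. Finally $x \in \gm$ says that
$e\wedge x$ is orthogonal to the projection of $\gk_1$, in other words that
$x \perp \gk_1 e$ in $\R^N$. So $K_1$ is not transitive on $S^{N-1}$.
\end{proof}

\section{Isometries of Constant Displacement: Groups}\label{sec5}

The splitting of $K$ lets us map $\tM$ equivariantly onto an adjoint orbit.
That severely limits the automorphisms of $\gg$ that can occur.

\begin{proposition}\label{group}
Let $\Gamma$ be a group of isometries of constant displacement on $\tM$, none of
them exceptional. Then the centralizer of $\Gamma$ in $G$ is transitive on
$\tM$. Further, $\Gamma\cap I^0(\tM) \subset Z_G\cdot r(K_2)$, where $Z_G$ is
the center of $G$.
\end{proposition}

\begin{proof}
Let $\gg_i$ be the simple ideals of $\gg$. By (\ref{nondeg}) some
$\eta \in \gk_2$ has nonzero component $\eta_i$ in every $\gg_i$. The map
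$gK_1 \mapsto g\eta$ sends $\tM$ onto the adjoint orbit $\cO = \prod\cO_i$,
where $\cO_i = \Ad(G)\eta_i$. Each $\cO_i$ spans $\gg_i$ and has center of mass
$0$. Let $\gamma \in \Gamma$. By Proposition \ref{single}, the connected group
$L \subset G$ with Lie algebra $\gg^\gamma$ is transitive on $\tM$, hence on
$\cO$. This has three consequences.
\smallskip

(a) {\em $\gamma$ preserves each $\gg_i$.} Suppose $\gamma\gg_i = \gg_j$ with
$j \ne i$. The function $\zeta \mapsto \langle\gamma\zeta_i,\zeta_j\rangle$ on
$\cO$ is $L$--invariant, hence constant. Averaging over $\zeta_j$ shows that it
is zero. This is impossible because $\cO_j$ spans $\gg_j$.
\smallskip

(b) {\em If $\gamma$ is inner on $\gg_i$ then it is trivial on $\gg_i$.} It
fixes a Cartan subalgebra pointwise, hence fixes a point of $\cO_i$. Since it
commutes with $L$ it fixes every point of $\cO_i$. With Proposition
\ref{normal} this proves the second assertion.
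\smallskip

(c) {\em $\gamma$ does not have order $3$ on $\gg_i$.} Otherwise (b) shows that
it is a triality automorphism of $\gg_i = \gso(8)$. Its fixed algebra is then of
type $G_2$ or $A_2$ \cite{WG}, with Weyl group of order $12$ or $6$. The Euler
characteristic of a homogeneous space of a compact connected group, if nonzero,
divides the order of the Weyl group \cite{HS}. So $\chi(\cO_i)$ divides $12$.
But $\chi(\cO_i) = 192/|W'|$, where $W'$ is a proper parabolic subgroup of the
Weyl group of $D_4$. As $|W'|$ divides $24$, this is a multiple of $8$.
\smallskip

By (a) and (b) the image of $\Gamma$ in ${\rm Aut}(\gg_i)$ embeds in the
symmetry group of the Dynkin diagram, and by (c) it has order at most $2$. So
$\gg_i^\Gamma = \gg_i^{\gamma}$ for a single $\gamma \in \Gamma$, depending on
$i$. If $G$ is simple we are done.
\smallskip

In general, project $\gg = \gg^\gamma + \gk_1$ to $\gg_i$. This shows that
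$K_1$ is transitive on the simply connected space $G_i/L_i$, where $G_i$ and
$L_i$ are the connected subgroups for $\gg_i$ and $\gg_i^\Gamma$. The orbits of
$[K_1,K_1]$ fiber that space over a torus, with connected fibers. So the torus
is a point and $[K_1,K_1]$ is transitive (compare \cite{Mo}). By (\ref{setup}),
$[\gk_1,\gk_1]$ is the derived algebra of the centralizer of $\gk_2$, so it is
the sum of its intersections with the $\gg_i$. Hence
$\gg_i \subset \gg_i^\Gamma + \gk_1$ for every $i$, and
$\gg = \gg^\Gamma + \gk_1$.
\end{proof}

Outer automorphisms of order $2$ do occur. On $SU(2n)/SU(2n-1) = S^{4n-1}$,
$n \geqq 2$, multiplication by the quaternion $j$ is an isometry that commutes
with the transitive group $Sp(n)$ but not with $SU(2n)$. So the inclusion
$\Gamma \subset Z_G\cdot r(K_2)$ of \cite[Theorem 5.6]{W2018} can fail outside
$I^0(\tM)$, even without exceptional elements.

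\section{Isotropy--Split Manifolds of the Orthogonal Groups}\label{sec6}

We first show that exceptional isometries must be excluded.

\begin{lemma}\label{obstruct}
If $\gamma$ is exceptional and has constant displacement, then its centralizer
in $I(\tM)$ is not transitive.
\end{lemma}

\begin{proof}
We may assume $\gamma = c$ as in Section \ref{sec4}. Say that it acts on
$\ga = \gso(N)$ as conjugation by $R_e$, and let $E = (\gk_1e)^\perp \subset \R^N$.
By Definition \ref{exceptional}(ii), $\dim E \geqq 2$. Now
$e\wedge E \subset \gp\cap\gm$ generates $\gso(E)$. So
$\gso(E) \subset \gj \subset \gm$ by Lemma \ref{geodesic}. In other words
\begin{equation}\label{polar}
\gk_1E \perp E.
\end{equation}
In particular $E^\perp \ne 0$, because $K_1$ acts nontrivially.
\smallskip

Choose $0 \ne w \in E$ orthogonal to $e$. For $B, B' \in \gk_1$ we have
$\langle Bw,B'e\rangle - \langle Be,B'w\rangle = \langle [B,B']w,e\rangle = 0$.
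So $Be \mapsto Bw$ is a well defined symmetric operator on $E^\perp = \gk_1e$.
If $a$ is one of its eigenvalues, the $K_1$--orbit of $w - ae$ has smaller
dimension than that of $e$. As $K_1$ is normal in $K$, it follows that $K$ is
not transitive on $S^{N-1}$. Thus $\gl + \gk \ne \gg$. By Proposition
\ref{normal} the centralizer of $c$ has Lie algebra contained in
$\gl\oplus dr(\gk_2)$, so its orbit through $o$ is not open.
\end{proof}

The rest of this section is not needed for Theorem \ref{main}. It locates the
exceptions. Consider the following condition on $\gk_1 \subset \gg = \gso(N)$.
\begin{equation}\label{blocks}
\begin{aligned}
&\R^N = V_1\oplus\dots\oplus V_s, \text{ orthogonal and $K_1$--invariant, with }
  s \geqq 3 \text{ odd;}\\
&K_1 \text{ is transitive on the product of the unit spheres of the $V_i$ with }
  \dim V_i > 1;\\
&\text{some } n \in O(N) \text{ normalizes } \gk_1,
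  \text{ preserves each } V_i, \text{ and has every } \det(n|_{V_i}) = -1.
\end{aligned}
\end{equation}
The examples of \cite{YZ} are those with $\gk_1 = \bigoplus\gso(V_i)$.

\begin{proposition}\label{list}
{\rm (1)} If {\rm (\ref{blocks})} holds, then $\tM$ has an exceptional isometry
of finite order all of whose powers have constant displacement.

{\rm (2)} Let $G$ be simple, and suppose that $\rank K = \rank G$ or that
$(G,K)$ is a symmetric pair. If $\tM$ has an exceptional isometry of constant
displacement, then {\rm (\ref{blocks})} holds for some isomorphism
$\gg \cong \gso(N)$. In the symmetric case $\tM$ is then one of the Stiefel
manifolds of Section {\rm \ref{sec2}}.
\end{proposition}

\begin{proof}
(1) Each component of a compact Lie group contains an element of finite order,
so we may take $n$ of finite order. Let $\overline K_1$ be the image of $K_1$
in $SO(N)$, and define $\gamma(g\overline K_1) = R_e\,g\,n\overline K_1$. The
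displacement at $g\overline K_1$ is
$$
D(v) = \min\{d(1,R_vk) \mid k \in n\overline K_1\}, \qquad v = g^{-1}e,
$$
and the function $D$ is $K_1$--invariant. Choose $v$ and $k$ that realize its
least value $\delta$. No reflection is closer than $R_v$ to $k^{-1}$, so the
broken geodesic argument of Lemma \ref{geodesic}(1) shows that $R_v$ commutes
with $k$. Thus $R_vk$ arises from $k$ by changing the sign of one eigenvalue
$\pm1$. For a unit vector $w \in \ker(k+1)$, $R_wk$ arises by changing one $-1$
to $+1$. Hence $d(1,R_wk) \leqq \delta$ and $D(w) = \delta$. But $\ker(k+1)$
contains a line in each $V_i$, so it meets every $K_1$--orbit. Therefore $D$ is
constant.

If $\tM$ is a double cover of $SO(N)/\overline K_1$, lift $\gamma$ to it. As
$s \geqq 3$, each $R_wk$ has a rotation angle $\pi$, so both of its lifts to
$Spin(N)$ are at distance $\delta$ from $1$. The displacement is therefore
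still $\delta$. Odd powers of $\gamma$ arise in the same way from odd powers of
$n$, and even powers commute with $G$.
\smallskip

(2) We continue with the notation of Lemma \ref{obstruct}. Here $h$ acts on
$\gg = \gso(N)$ as conjugation by $n = \exp(-\xi)R_e$. This matrix normalizes
$\gk_1$ and has determinant $-1$. Also $ne = -e$, because $\xi$ commutes with
$R_e$. Lemma \ref{geodesic}(3) now reads $E = \ker(n+1)$. So $s = \dim E$ is
odd, and $s \geqq 3$. Every $K_1$--orbit in $\R^N$ meets $E$, at a maximum of
$\langle\,\cdot\,,e\rangle$. Hence $-n$ preserves every orbit, and $n$ preserves
every $K_1$--invariant subspace. Decompose $\R^N$ into $K_1$--irreducible
subspaces $V_i$. Then $E = \bigoplus(E\cap V_i)$, and no summand is zero.

By \cite{BdS} and Cartan's list of symmetric pairs, either $\gk$ is a block
diagonal sum of algebras $\gso(p)$ and $\gu(m)$, or $N = 8$ and
$\gk = \gsp(2)\oplus\gsp(1)$ acts on the quaternionic plane. On each block the
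ideal $\gk_1$ is trivial, or is transitive on the unit sphere, or acts by
complex or quaternionic scalars. In all cases $K_1$ is transitive on the unit
sphere of each nontrivial $V_i$. So $\dim(E\cap V_i) = 1$ by (\ref{polar}).
Thus there are $s$ summands and $\det(n|_{V_i}) = -1$. Since $E$ meets every
orbit, $K_1$ has finitely many orbits on the connected product of spheres, hence
only one. This proves (\ref{blocks}).

In particular the nontrivial $V_i$ are inequivalent, so $K$ preserves each of
them as well as the fixed space of $K_1$. A symmetric subgroup $K$ has at most
two irreducible summands in $\R^N$. As $s \geqq 3$, there is then just one
nontrivial $V_i$, of dimension $p$ say, and the fixed space has even dimension
$q = s-1$. So $\gk = \gso(p)\oplus\gso(q)$, and $\gk_1$ is a nonzero ideal of
$\gso(p)$ normalized by an element of determinant $-1$. Hence $\gk_1 = \gso(p)$.
\end{proof}

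\section{Applications to the Homogeneity Conjecture}\label{sec7}

We now drop the assumption that $\tM$ is irreducible.

\begin{theorem}\label{main}
Let $\tM = G/K_1$ be isotropy--split as in {\rm (\ref{setup})}, and let
$\tM \to \Gamma\backslash\tM$ be a riemannian covering. Then
$\Gamma\backslash\tM$ is homogeneous if and only if every $\gamma \in \Gamma$
has constant displacement and no $\gamma \in \Gamma$ is exceptional.
\end{theorem}

\begin{proof}
Homogeneity implies constant displacement, so assume that all elements of
$\Gamma$ have constant displacement. We must show that the centralizer of
$\Gamma$ is transitive exactly when no element is exceptional. If $\tM$ is
irreducible, in particular if $G$ is simple, this is Proposition \ref{group}
together with Lemma \ref{obstruct}.

In general an isometry of constant displacement is a product of such isometries
of the de Rham factors \cite[\S 3.1]{W1962}. So the centralizer of $\Gamma$ is
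transitive if and only if the same holds on each factor. Also $\gamma$ is
exceptional if and only if it is so on some factor, since it permutes the simple
summands of $\ga$ transitively. By Section \ref{sec3} the only factors not yet
covered are group manifolds. There nothing is exceptional, and the centralizer
is transitive because the conjecture holds for symmetric spaces
\cite[Theorem 6.1]{W1962}.
\end{proof}

A group of isometries of constant displacement acts freely. So Theorem
\ref{main} and Proposition \ref{list} give

\begin{corollary}\label{cases}
Let $\tM = G/K_1$ be isotropy--split.
\begin{itemize}
\item[{\rm (1)}] If no ideal of $\gg$ is isomorphic to an $\gso(N)$ with
$N \geqq 4$, then the Homogeneity Conjecture holds for $\tM$. This applies to
$SU(m)$ with $m \ne 4$, to $Sp(m)$ with $m \ne 2$, and to $G_2$, $F_4$, $E_6$,
$E_7$ and $E_8$.
\item[{\rm (2)}] If $G$ is simple and $\rank K = \rank G$, then it fails for
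$\tM$ exactly when {\rm (\ref{blocks})} holds for some isomorphism
$\gg \cong \gso(N)$.
\item[{\rm (3)}] If $G$ is simple and $(G,K)$ is a symmetric pair, then it fails
exactly when $\tM = SO(p+q)/SO(p)$ with $q$ even. In particular it holds over
the odd dimensional real Grassmann manifolds.
\end{itemize}
\end{corollary}

We close by placing the result and its proof among earlier work.
\medskip

{\bf Counterexamples.}
The first counterexample to the Homogeneity Conjecture, a left invariant metric
on $Sp(2)$, is due to Xu and Deng \cite{XD}. Nguyen \cite{N} extended it to
infinite families. The normal homogeneous counterexamples built from a
reflection are due to Yan and Zhang \cite{YZ}, and Proposition \ref{list}(1) is
a variation on their construction. Isometries of constant displacement on real
Stiefel manifolds had been studied earlier by C\'ampoli \cite{C}. See
\cite{W2023} for a survey of the positive results.
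\medskip

{\bf Other Proofs.}
The argument of \cite{W2018} describes the components of $I(\tM)$, and then
treats equal rank, unequal rank, outer automorphisms and odd Grassmann manifolds
separately. The closest work to ours is that of Yan, Zhang and Zhang \cite{YZZ}.
For normal homogeneous spaces of a simple group they classify the groups of
isometries of constant displacement in the identity component, and for certain
families in the full isometry group. That covers Theorem \ref{main} when $G$ is
simple and $\Gamma \subset I^0(\tM)$, and it lists the exceptions in that case.
Their proof uses a maximal torus criterion, Onishchik's table of decompositions
of simple Lie algebras, and an analysis of restricted roots. Here Lemmas
\ref{geodesic} and \ref{strings} take the place of those steps, and they do not
distinguish inner from outer automorphisms. In Sections \ref{sec4} and
\ref{sec5} the classification of simple Lie algebras enters only through the
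facts on diagram symmetries and triality in Proposition \ref{group}.
\medskip

{\bf Borrowed Ideas.}
Lemma \ref{geodesic}(1) is Ozols' observation \cite{O} that an isometry of
constant displacement preserves a minimizing geodesic. Varying the isometry in
its conjugacy class goes back to \cite{W1962} and to Freudenthal \cite{F}. For
inner automorphisms, parts (1) and (2) of Lemma \ref{geodesic} are essentially
\cite[Lemma 2.1]{YZZ} and its proof. That paper also passes to a generic point,
by Sard's theorem, and contains a version of step (b) of Proposition
\ref{group}. The splitting of $\gg$ along the de Rham factors is Kostant's, and
we derived it from curvature as in \cite{YZ}. Condition (\ref{polar}) says that
the representation of $K_1$ is polar in the sense of Dadok \cite{D}, and Lemma
\ref{obstruct} uses the standard focal point argument for such representations.

\end{document}
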